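\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Predecessors of alternating knots]{Ribbon Predecessors of Alternating Knots are Floer-Theoretically Alternating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greene and Owens conjectured that every ribbon predecessor of an alternating knot is alternating. We prove this at the level of Heegaard Floer homology: the branched double cover of a predecessor has the Floer homology of the branched double cover of an alternating knot, obtained by smoothing crossings of the original. We deduce the conjecture itself when the predecessor is a Montesinos knot. We also show that all the alternating diagrams in a concordance class smooth to one canonical knot, up to mutation, and we determine exactly what the correction terms of the double cover detect about concordance of alternating knots.
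\end{abstract}

\section{Introduction}

A smooth concordance $C \subset S^3 \times I$ between $K_0 \times \{0\}$ and $K_1 \times \{1\}$ is {\em ribbon} if the height function on $C$ is Morse and has no local maxima. When one exists, we write $K_0 \le K_1$ and call $K_0$ a {\em predecessor} of $K_1$. Gordon introduced this relation \cite{gor81}, and Agol showed it is a partial order \cite{ago22}.

A {\em smoothing} of a connected link diagram $D$ is a connected diagram obtained by resolving some of its crossings, each in either of the two ways. Smoothings of alternating diagrams are alternating, and they correspond to minors of the Tait graph. Let $\Sigma(K)$ denote the double cover of $S^3$ branched along $K$. We say two rational homology spheres have {\em the same Floer homology} if their groups $\HF$, with $\mathbb{F}_2$ coefficients, are isomorphic as absolutely graded, relatively spin$^c$-graded groups.

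Our main result is:

\begin{thm}\label{thm:main}
Let $D$ be an alternating diagram of a knot $K_1$, and suppose $K_0 \le K_1$. Then some smoothing of $D$ presents an alternating knot $J$ such that $\Sigma(K_0)$ and $\Sigma(J)$ have the same Floer homology. The knot $K_0$ determines $J$ up to mutation.
\end{thm}

We are motivated by the following problem, which also prompted the work of Boninger and Greene on special alternating knots \cite{bg24}.

\begin{conj}[Greene--Owens {\cite[Conjecture 9]{go}}]\label{conj:go}
Every predecessor of an alternating knot is alternating.
\end{conj}

The conjecture is known when $K_1$ is a two-bridge knot, by an argument of Huber recorded in \cite{go}. In general, a predecessor of an alternating knot has thin knot Floer and Khovanov homology \cite{zem19,lz19}, and its double cover is an L-space \cite{dlvw}. Many non-alternating knots share these properties, including all quasi-alternating knots. By contrast, the Floer homology of the double cover determines an alternating link among alternating links, up to mutation \cite{gre13}. Theorem~\ref{thm:main} shows that this invariant can never disprove the conjecture, and it names the knot which $K_0$ would have to be.

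The theorem is new even if $K_0$ is assumed to be alternating. In that case, Greene and Owens embedded the chessboard lattice of $K_1$ into a stabilization of that of $K_0$ \cite[Theorem 4]{go}. We obtain a relation between the diagrams:

\begin{cor}\label{cor:minor}
If $K_0 \le K_1$ are both alternating, then every alternating diagram of $K_1$ smooths to a diagram of a mutant of $K_0$.
\end{cor}

\begin{proof}
The alternating knots $K_0$ and $J$ have double covers with the same Floer homology, so they are mutants \cite[Theorem 1.1]{gre13}.
\end{proof}

For one large family of predecessors we can pass from Floer homology back to the knot, with no restriction on the alternating knot $K_1$:

\begin{thm}\label{thm:mont}
A Montesinos knot which is a predecessor of an alternating knot is alternating.
\end{thm}

Our method applies to all concordances. Gordon asked whether a knot which is minimal under $\le$ precedes every knot concordant to it \cite[Question 6.1]{gor81}, and we prove a diagrammatic counterpart for alternating knots. Let $Y$ be a rational homology sphere, with correction terms $d_Y : \mathrm{Spin}^c(Y) \to \Q$. Suppose $H \subset H^2(Y)$ is isotropic for the linking form, and $d_Y$ is invariant under $H$ on some coset of $H^\perp$. Then $d_Y$ descends to a function on a torsor over $H^\perp/H$, which we call a {\em reduction} of $d_Y$. A knot $K$ is {\em $d$-minimal} if this happens for $Y = \Sigma(K)$ only when $H = 0$.

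\begin{thm}\label{thm:core}
For every alternating knot $K$ there is a $d$-minimal alternating knot $J$, the {\em core} of $K$, such that
\begin{enumerate}
\item every alternating diagram of every knot concordant to $K$ smooths to a diagram of a mutant of $J$, and
\item $d_{\Sigma(J)}$ is a reduction of $d_{\Sigma(K')}$ for every knot $K'$ concordant to $K$.
\end{enumerate}
Up to mutation, $J$ depends only on the concordance class of $K$. If $K$ is special alternating or has square-free determinant, then it is $d$-minimal and is its own core.
\end{thm}

We do not claim that $J$ is concordant to $K$. Nevertheless, cores behave well under connected sum. Let $\mathcal{C}_{\mathrm{alt}}$ be the subgroup of the smooth concordance group consisting of the classes of alternating knots. Let $\mathcal{A}$ be the abelian group generated by the mutation classes of prime, $d$-minimal alternating knots, subject to the relations $[J] + [\overline{J}] = 0$, where $\overline J$ is the mirror image. Thus $\mathcal A$ is a direct sum of copies of $\Z$ and $\Z/2$.

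\begin{thm}\label{thm:group}
Sending a knot to the sum of the prime factors of its core defines a surjective homomorphism $\mathcal{C}_{\mathrm{alt}} \to \mathcal{A}$. An alternating knot lies in the kernel if and only if its chessboard lattice is cubiquitous.
\end{thm}

\noindent
Here a lattice is {\em cubiquitous} if it embeds in some $\Z^k$ so as to meet every integer translate of $\{0,1\}^k$. This is the obstruction to sliceness which the correction terms provide \cite{gj11,go}. Theorems \ref{thm:core} and \ref{thm:group} are modeled on results for lens spaces due to Lisca \cite{lis07} and to Aceto, Celoria, and Park \cite{acp20}. In that setting the minimal representative is known to lie in the given rational homology cobordism class.

We do not prove Conjecture \ref{conj:go} in full. Mutation preserves alternating knots \cite{men84}, so Theorem \ref{thm:main} reduces the conjecture to a detection problem which makes no mention of concordance:

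\begin{ques}
Suppose $K$ has thin Khovanov homology, $J$ is alternating, and $\Sigma(K)$ and $\Sigma(J)$ have the same Floer homology. Must $K$ be a mutant of $J$?
\end{ques}

\noindent
The answer is yes when $J$ is the unknot \cite{km11}. The knot $T_{3,5} \# \overline{T_{3,5}}$ shows that some hypothesis like thinness is needed.

\subsection*{Outline}
Section \ref{sec:two} proves Theorem \ref{thm:main}. Section \ref{sec:three} proves Theorems \ref{thm:core} and \ref{thm:group}, and Section \ref{sec:four} proves Theorem \ref{thm:mont}.

\section{Proof of the Main Theorem}\label{sec:two}

We first translate the theorem into a statement about graphs. A {\em correction function} is a map $d : S \to \Q$, where $S$ is a torsor over a finite abelian group $A$, such that
\begin{equation}\label{eq:quad}
d(s+x+y) - d(s+x) - d(s+y) + d(s) \equiv 2b(x,y) \pmod 2
\end{equation}
for a nondegenerate symmetric bilinear form $b : A \times A \to \Q/\Z$. An isomorphism of correction functions is an isomorphism of torsors which preserves $d$. The correction terms of a rational homology sphere form a correction function, and $b$ is the linking form up to sign \cite[Theorem 1.2]{os03a}.

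Let $H \subset A$ be isotropic. For each $s \in S$, the map $h \mapsto \frac12 (d(s+h) - d(s)) \in \Q/\Z$ is a character of $H$. Translating $s$ by $a$ changes this character by $b(a,\cdot)$. Hence the elements $s$ for which it vanishes form a coset $S_H$ of $H^\perp$. We call $H$ {\em reducing} if
\[
d(s+h) = d(s) \quad \text{for all } s \in S_H,\ h \in H.
\]
The induced correction function on $S_H/H$ is the {\em reduction} of $d$ by $H$. This agrees with the definition in the introduction, since $S_H$ is the only coset of $H^\perp$ on which $d$ can be $H$-invariant.

The first lemma repackages the usual metabolizer obstruction; compare \cite{jn07}.

\begin{lemma}\label{lem:cob}
If $W$ is a rational homology cobordism between rational homology spheres $Y_0$ and $Y_1$, then $d_{Y_0}$ and $d_{Y_1}$ have isomorphic reductions. If $H^2(W) \to H^2(Y_0)$ is onto, then $d_{Y_0}$ itself is isomorphic to a reduction of $d_{Y_1}$.
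\end{lemma}

\begin{proof}
Write $A_i = H^2(Y_i)$, and let $R \subset A_0 \oplus A_1$ be the image of $H^2(W)$. The pairs $(s_0,s_1)$ of spin$^c$ structures which extend over $W$ form a coset $T$ of $R$, and $d_{Y_0}(s_0) = d_{Y_1}(s_1)$ on $T$ \cite[Theorem 1.2]{os03a}. By \eqref{eq:quad}, $R$ is isotropic for $(-b_0) \oplus b_1$. Poincar\'e duality gives $|R|^2 = |A_0||A_1|$, so $R = R^\perp$.

Put $H_i = R \cap A_i$. The projection of $R$ to $A_i$ has annihilator $H_i$, so it equals $H_i^\perp$. Thus $H_i$ is isotropic, and $T$ projects onto a coset of $H_i^\perp$ on which $d_{Y_i}$ is $H_i$-invariant. So each $H_i$ is reducing, and $T$ descends to the graph of an isomorphism between the two reductions. If $R$ projects onto $A_0$, then $H_0 = 0$.
\end{proof}

Next, let $Z$ be a lattice with an orthonormal basis $E$ of size $n$, and let $L \subset Z \otimes \R$ be a rational subspace. We write $x'$ and $x''$ for the orthogonal projections of $x$ to $L$ and $L^\perp$, and we set
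\[
C = Z \cap L, \quad F = Z \cap L^\perp, \quad A = Z/(C \oplus F), \quad S = \Char(Z)/2(C \oplus F).
\]
Here $\Char(Z)$ is the set of characteristic vectors, those with all coordinates odd, and $A$ acts on $S$ by $[w] + [x] = [w+2x]$. A {\em corner} is a vector with all coordinates $\pm1$. A characteristic vector $w$ satisfies $|w|^2 \ge n$ and $|w|^2 \equiv n \pmod 8$, and it is a corner exactly when $|w|^2 = n$.

We call the pair $(Z,L)$ {\em sharp} if every class in $S$ contains a corner. The components $w'$ and $w''$ vary independently within a class, so a corner minimizes both $|w'|^2$ and $|w''|^2$ in its class. We may therefore define
\[
d([w]) = \tfrac14 \left(|w'|^2 - \dim L \right) \quad \text{for every corner } w.
\]
Modulo $2$, this formula holds for all $w \in \Char(Z)$. Hence
\begin{equation}\label{eq:mod2}
d([w]+[x]) - d([w]) \equiv w \cdot x' + |x'|^2 \pmod 2.
\end{equation}
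Projection identifies $A$ with $C^*/C$, so $d$ is a correction function with $b([x],[y]) = x' \cdot y'$. It is the $d$-invariant of the lattice $C$ in the sense of \cite{gre13}. Exchanging $L$ and $L^\perp$ negates it.

The main example comes from a connected graph $G$ with an arbitrary reference orientation. We take $E$ to be the edge set, $L$ the cut space, and $L^\perp$ the flow space. Corners are then orientations of $G$. This pair is sharp \cite{gre13}, for the following reason. Given $w \in \Char(Z)$ with $|w_e| \ge 3$, orient $G$ by the signs of $w$. Then $e$ lies in a directed cut or a directed cycle $u$, and $w - 2u$ is a shorter vector in the same class. We denote the resulting correction function by $d_G$.

Two results connect this to topology. Let $D$ be a connected alternating diagram of a link $K$, and let $G$ be its Tait graph, with respect to a suitable fixed coloring convention.
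\begin{enumerate}
\item[(A)] The manifold $\Sigma(K)$ is an L-space, and $d_{\Sigma(K)} \cong d_G$ \cite[Proposition 3.3 and Theorem 3.4]{os05}.
\item[(B)] Two reduced such diagrams have isomorphic functions $d_G$ if and only if their Tait graphs are 2-isomorphic, if and only if they present mutant links \cite[Theorems 1.1 and 1.2]{gre13}.
\end{enumerate}

The heart of the paper is the next statement, which does not require planarity.

\begin{prop}\label{prop:minor}
For a connected graph $G$, every reduction of $d_G$ is isomorphic to $d_{G_0}$, where $G_0$ is a connected minor of $G$ without loops or bridges.
\end{prop}

Fix a reducing subgroup $H$. We will construct a second Euclidean lattice in $Z \otimes \R$, and then find the minor by comparing the two orthonormal bases at a common corner. Define
\[
Z_1 = \{x \in Z : [x] \in H^\perp\}, \qquad Z_2 = \{x \in Z : [x] \in H\} \subset Z_1,
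\]
\[
\wt C = \{x' : x \in Z_2\}, \qquad \wt F = \{x'' : x \in Z_2\}, \qquad \wt Z = Z_1 + \wt C = Z_1 + \wt F.
\]
Let $\Omega \subset \Char(Z)$ be the set of vectors whose class lies in $S_H$. It is a coset of $2Z_1$. The next two lemmas adapt the gluing argument of \cite{gre13} and the cubiquity arguments of \cite{gj11,go}.

\begin{lemma}\label{lem:neighbor}
The lattice $\wt Z$ has an orthonormal basis, and:
\begin{enumerate}
\item every corner of $Z$ which lies in $\Omega$ is a corner of $\wt Z$;
\item every coset of $2(C \oplus F)$ in $\Char(\wt Z)$ contains a corner of $\wt Z$; and
\item $(\wt Z, L)$ is sharp, and its correction function is the reduction of $d_G$ by $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b(H^\perp,H) = 0$ and $H \subset H^\perp$, the lattice $\wt Z$ is integral. We have $\wt C \cap Z_1 = C$ and $\wt C/C \cong H$, so $[\wt Z : Z_1] = |H| = [Z : Z_1]$. Hence $\wt Z$ is unimodular.

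Let $w \in \Omega$. By \eqref{eq:mod2}, $w \cdot y \equiv |y|^2 \pmod 2$ for $y \in \wt C$, and the same holds for $y \in Z_1$. So $w$ is a characteristic vector of $\wt Z$, and
\[
\Char(\wt Z) = \Omega + 2\wt C.
\]
Take $v = w + 2x'$ with $w \in \Omega$ and $x \in Z_2$, and put $s = [w]$. Then $v' = (w+2x)'$ and $v'' = w''$. Choose corners $u_1 \in s + [x]$ and $u_2 \in s$ of $Z$. The vector $u_1' + u_2''$ has least norm in $v + 2(C \oplus F)$, and
\[
|u_1' + u_2''|^2 = \big(\dim L + 4d_G(s+[x])\big) + \big(n - \dim L - 4d_G(s)\big) = n,
\]
because $H$ is reducing. Thus every characteristic vector of $\wt Z$ has norm at least $n$. Elkies showed that a positive definite unimodular lattice of rank $n$ with this property has an orthonormal basis \cite{elk95}. Items (1) and (2) follow, since the corners are the characteristic vectors of norm $n$.

The definitions give $\wt Z \cap L = \wt C$, $\wt Z \cap L^\perp = \wt F$, and $Z_1 \cap (\wt C \oplus \wt F) = Z_2$. So $(\wt Z,L)$ is sharp by (2), its group is $Z_1/Z_2 = H^\perp/H$, and its torsor is $\Omega/2Z_2 = S_H/H$. By (1), the two correction functions can be evaluated on the same corners, so they agree.
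\end{proof}

Partition an orthonormal basis of $\wt Z$ as
\[
\wt E = P \sqcup Q \sqcup E_0,
\]
where $P$ consists of the basis vectors in $L$, and $Q$ consists of those in $L^\perp$. Then
\[
L = \R^P \oplus L_0 \quad \text{and} \quad L^\perp = \R^Q \oplus L_0^\perp,
\]
where $L_0$ and $L_0^\perp$ are orthogonal complements in $\R^{E_0}$. Discarding $P$ and $Q$ does not affect the correction function. So the sharp pair $(\Z^{E_0}, L_0)$ also realizes the reduction of $d_G$ by $H$.

\begin{lemma}\label{lem:cube}
For any choice of signs of the vectors in $\wt E$, every coset of $F$ in $\wt F$ contains a sum of distinct elements of $Q$. Likewise, every coset of $C$ in $\wt C$ contains a sum of distinct elements of $P$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $F$. No element of $E_0$ is orthogonal to $L_0$, so there is a vector $y \in L_0$ with $y_e \ne 0$ for all $e \in E_0$. Let $u$ be the corner of $\wt Z$ with $u_e = \operatorname{sign}(y_e)$ on $E_0$ and $u_e = -1$ on $P \cup Q$.

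Given $f \in \wt F$, Lemma \ref{lem:neighbor}(2) provides $c \in C$ and $q \in f + F$ such that $u + 2c + 2q$ is a corner. Since $c \cdot q = 0$,
\[
|u+2c|^2 + |u+2q|^2 = |u|^2 + |u+2c+2q|^2 = 2n.
\]
Both vectors on the left are characteristic, so $u + 2q$ is a corner. That is, $q_e \in \{0,-u_e\}$ for all $e \in \wt E$. As $q$ is orthogonal to $L$, it vanishes on $P$, and
\[
0 = q \cdot y = -\sum_{e \in E_0} |q_e||y_e|.
\]
So $q$ vanishes on $E_0$ as well, and its coordinates on $Q$ are $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minor}]
Choose a corner $w$ of $Z$ in $\Omega$. It is also a corner of $\wt Z$, so we may change the signs of basis vectors to arrange that
\[
w = \sum_{e \in E} e = \sum_{e \in \wt E} e.
\]
Let $x \in Z_1 \subset Z \cap \wt Z$. In either basis,
\[
|x|^2 - w \cdot x = \sum_e x_e(x_e-1),
\]
and this vanishes exactly when all the coordinates are $0$ or $1$. Therefore {\em $x$ is a sum of distinct elements of $\wt E$ if and only if it is a sum of distinct edges of $G$.}

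Let $e \in E_0$. Since $\wt Z = Z_1 + \wt F$, there is $f \in \wt F$ with $e + f \in Z_1$, and we may alter $f$ by any element of $F \subset Z_1$. The same applies to $\wt C$ and $C$. Lemma \ref{lem:cube} thus yields vectors
\[
U_e = e + q_e \in Z_1 \quad \text{and} \quad V_e = e + p_e \in Z_1,
\]
where $q_e$ is a sum of distinct elements of $Q$, and $p_e$ is a sum of distinct elements of $P$. By the previous paragraph, we may regard $U_e$ and $V_e$ as sets of edges of $G$. Computing their inner products in the basis $\wt E$ gives
\[
|U_e \cap V_{e'}| = U_e \cdot V_{e'} = \begin{cases} 1, & e = e', \\ 0, & e \ne e'. \end{cases}
\]
Let $g_e$ be the unique edge in $U_e \cap V_e$. It lies in no $U_{e'}$ or $V_{e'}$ with $e' \ne e$. In particular, the edges $g_e$ are distinct.

Let $I$ be the union of the sets $U_e - \{g_e\}$, and let $B$ consist of the edges which neither lie in $I$ nor equal any $g_e$. Then
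\[
U_e \subset \{g_e\} \cup I \quad \text{and} \quad V_e \subset \{g_e\} \cup B.
\]
Form $G_0$ by contracting the edges of $I$ and deleting those of $B$, one at a time. If an edge due to be deleted has become a bridge, contract it instead. If an edge due to be contracted has become a loop, delete it instead. These substitutions keep the graph connected and do not change the resulting cut and flow spaces. The cuts of $G_0$ are the restrictions of the elements of $L$ which vanish on $I$. The flows of $G_0$ are the restrictions of the elements of $L^\perp$ which vanish on $B$.

Identify $E_0$ with the edge set of $G_0$ by $e \mapsto g_e$. For $\lambda \in L_0$, the vector
\[
\sum_{e \in E_0} \lambda_e V_e = \lambda + \sum_{e \in E_0} \lambda_e p_e
\]
lies in $L$, vanishes on $I$, and takes the value $\lambda_e$ on $g_e$. So $L_0$ is contained in the cut space of $G_0$. Similarly, for $\mu \in L_0^\perp$, the vector $\sum \mu_e U_e$ lies in $L^\perp$, vanishes on $B$, and takes the value $\mu_e$ on $g_e$. So $L_0^\perp$ is contained in the flow space of $G_0$. Counting dimensions, both containments are equalities.

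Hence $(\Z^{E_0},L_0)$ is the sharp pair of $G_0$, and $d_{G_0}$ is the reduction of $d_G$ by $H$. No element of $E_0$ lies in $L_0$ or $L_0^\perp$, so $G_0$ has no bridges or loops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be the double cover of $S^3 \times I$ branched along the ribbon concordance. It is a $\Z/2$-homology cobordism. The concordance exterior is built from the exterior of $K_0$ by attaching 1- and 2-handles \cite[Proof of Lemma 3.1]{gor81}, so $W$ is built from $\Sigma(K_0)$ in the same way. In particular, $H^3(W,\Sigma(K_0)) = 0$, and $H^2(W) \to H^2(\Sigma(K_0))$ is onto.

Let $G$ be the Tait graph of $D$. By Lemma \ref{lem:cob} and (A), $d_{\Sigma(K_0)}$ is isomorphic to a reduction of $d_G$. By Proposition \ref{prop:minor}, it is isomorphic to $d_{G_0}$ for a connected minor $G_0$ of $G$. Contracting a non-loop or deleting a non-bridge in a Tait graph resolves the corresponding crossing. So $G_0$ is the Tait graph of a smoothing of $D$, which presents an alternating link $J$ with $d_{\Sigma(J)} \cong d_{\Sigma(K_0)}$. Its determinant equals $\det K_0$, which is odd, so $J$ is a knot.

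Daemi, Lidman, Vela-Vick, and Wong proved that a $\Z/2$-homology cobordism without 3-handles includes the Heegaard Floer homology of its lower end as a summand of that of its upper end \cite{dlvw}. As $\Sigma(K_1)$ is an L-space, so is $\Sigma(K_0)$. The Floer homology of an L-space is determined by its correction function, so $\Sigma(K_0)$ and $\Sigma(J)$ have the same Floer homology. Uniqueness of $J$ follows from (B).
\end{proof}

\begin{rmk}
The proof applies to any ribbon rational homology cobordism from a 3-manifold $Y$ to the double cover of a non-split alternating link. It shows that $Y$ has the correction terms of the double cover of an alternating link, and that it has the same Floer homology if the cobordism is a $\Z/2$-homology cobordism. Greene and Owens conjecture that $Y$ is itself such a double cover \cite[Conjecture 8]{go}.
\end{rmk}

\section{Concordance Classes}\label{sec:three}

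In this section we prove Theorems \ref{thm:core} and \ref{thm:group}. Call a correction function {\em minimal} if its only reducing subgroup is zero.

\begin{lemma}\label{lem:unique}
A correction function has a unique minimal reduction up to isomorphism, and this is also the minimal reduction of each of its reductions.
\end{lemma}

\begin{proof}
The reducing subgroups of the reduction by $H$ are the groups $H'/H$, where $H' \supset H$ is reducing. So a reduction of a reduction is a reduction, and it suffices to show that maximal reducing subgroups $H_1$ and $H_2$ give isomorphic reductions.

Fix $s \in S$. The characters $h \mapsto \frac12(d(s+h)-d(s))$ of $H_1$ and $H_2$ agree on $H_1 \cap H_2$, so they extend to a common character of $A$. Write this character as $-b(a,\cdot)$. Then $s + a$ lies in $T = S_{H_1} \cap S_{H_2}$. So $T$ is nonempty, and it is a coset of $H_1^\perp \cap H_2^\perp$.

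The subgroup $H = H_1 + (H_2 \cap H_1^\perp)$ is isotropic, and
\[
H^\perp = H_1^\perp \cap (H_2^\perp + H_1) = (H_1^\perp \cap H_2^\perp) + H_1.
\]
For $t \in T$, $h_1 \in H_1$, and $h_2 \in H_2 \cap H_1^\perp$, we have $t + h_2 \in T$ and
\[
d(t+h_2+h_1) = d(t+h_2) = d(t).
\]
So $d$ is $H$-invariant on the coset $T + H_1$ of $H^\perp$, and $H$ is reducing. By maximality $H = H_1$. Hence $S_{H_1} = T + H_1$ and $H_2 \cap H_1^\perp = H_1 \cap H_2$. The same holds with the indices exchanged. Both reductions are therefore isomorphic to the function which $d$ induces on $T/(H_1 \cap H_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Concordant knots have rational homology cobordant double covers. By Lemmas \ref{lem:cob} and \ref{lem:unique}, the functions $d_{\Sigma(K')}$, for $K'$ concordant to $K$, all have the same minimal reduction $d_0$. Its group has odd order. By Proposition \ref{prop:minor}, every alternating diagram of every such $K'$ smooths to a diagram of an alternating knot $J$ with $d_{\Sigma(J)} \cong d_0$. These knots are all mutants, by (B). This proves (1), (2), and the invariance of the core. It also shows that a $d$-minimal alternating knot is its own core.

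If $H$ is reducing, then $|H|^2$ divides $\det K$. So a knot with square-free determinant is $d$-minimal. If $K$ is special alternating, then one of the two Tait graphs of a special diagram is bipartite, so one of the lattices $C$ and $F$ is even. Say $F$ is even. The integral lattice $\wt F$ contains $F$ with odd index $|H|$, so it is even too. Hence $Q$ is empty, and Lemma \ref{lem:cube} gives $\wt F = F$. Thus $H = 0$.
\end{proof}

To study connected sums, we need to recognize the blocks of a graph from its correction function. We use the second difference
\[
\Delta_x d(s) = d(s+x) - 2d(s) + d(s-x).
\]
If $\Delta_x d$ is constant, then $x = 0$. Indeed, the constant is zero, as one sees by summing over an orbit of $x$. Then $d$ is affine along each orbit, and hence constant along it. Now \eqref{eq:quad} gives $b(x,\cdot) = 0$.

\begin{lemma}\label{lem:split}
Let $G$ be a connected graph without bridges, and let $B \subset A$ be a subgroup such that
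\[
d_G(s+p+q) - d_G(s+p) - d_G(s+q) + d_G(s) = 0
\]
for all $s \in S$, $p \in B$, and $q \in B^\perp$. Then $B$ is generated by the classes of the edges in a union of blocks of $G$.
\end{lemma}

\begin{proof}
If $x \in B \cap B^\perp$, then $\Delta_x d_G = 0$, so $x = 0$. Thus $A = B \oplus B^\perp$, and
\[
d_G(s_0+p+q) = f(p) + g(q)
\]
for a fixed $s_0$ and some functions $f$ and $g$. Suppose $x \in A$ has nonzero components in both summands. Then $\Delta_x d_G$ is the sum of a nonconstant function on $B$ and a nonconstant function on $B^\perp$, so it takes at least three values.

We claim that $\Delta_{[e]} d_G$ takes at most two values when $e$ is an edge. Given $s$, choose an orientation in $s$ and reverse a directed cut or cycle through $e$. This produces corners $w_\pm \in s$ with $e$-coordinate $\pm1$, such that $w_+ - w_- = 2u$ with $u \in C \cup F$. Since $w_- + 2e$ and $w_+ - 2e$ are corners,
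\[
\Delta_{[e]} d_G(s) = (w_- \cdot e' + |e'|^2) + (-w_+ \cdot e' + |e'|^2) = 2|e'|^2 - 2u \cdot e'.
\]
Here $u \cdot e'$ equals $1$ if $u \in C$ and $0$ if $u \in F$, which proves the claim.

Hence every edge class lies in $B$ or $B^\perp$. Let $E_1$ be the set of edges with class in $B$, and let $E_2$ be its complement. The edge classes generate $A$, so those from $E_1$ generate $B$. For $e_i \in E_i$, the number $e_1' \cdot e_2'$ is an integer. Since $G$ has no bridges, $|e_i'| < 1$, so this integer is zero. Therefore $L$ is the direct sum of its intersections with $\R^{E_1}$ and $\R^{E_2}$, and $E_1$ is a union of blocks.
\end{proof}

Recall that the prime factors of an alternating knot correspond to the blocks of a reduced Tait graph \cite{men84}. Correction functions add under connected sum and change sign under mirroring.

\begin{prop}\label{prop:sum}
Let $J_1$ and $J_2$ be $d$-minimal alternating knots. If $J_1 \# J_2$ is not $d$-minimal, then some prime factor of $J_1$ is a mutant of the mirror image of a prime factor of $J_2$.
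\end{prop}

\begin{proof}
Let $G_i$ be a reduced Tait graph for $J_i$, with correction function $d_i : S_i \to \Q$ and group $A_i$. Let $H \subset A_1 \oplus A_2$ be a nonzero reducing subgroup for $d_1 + d_2$. The projection of $H^\perp$ to $A_i$ is $(H \cap A_i)^\perp$. So $S_H$ projects onto a coset of this subgroup, on which $d_i$ is invariant under $H \cap A_i$. By minimality, $H \cap A_i = 0$, and $S_H$ projects onto $S_i$. In particular, $H$ is the graph of an isomorphism $\varphi : B_1 \to B_2$ between nonzero subgroups $B_i \subset A_i$.

Given $s_1 \in S_1$, choose $s_2$ with $(s_1,s_2) \in S_H$. For $q \in B_1^\perp$, we have $(s_1+q,s_2) \in S_H$ as well. So for $p \in B_1$,
\[
d_1(s_1+q+p) - d_1(s_1+q) = d_2(s_2) - d_2(s_2 + \varphi(p)) = d_1(s_1+p) - d_1(s_1).
\]
By Lemma \ref{lem:split}, $B_1$ is the group of a graph $G_1'$ assembled from blocks of $G_1$. Likewise, $B_2$ is the group of a graph $G_2'$ assembled from blocks of $G_2$.

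Now $H$ is reducing for $d_{G_1'} + d_{G_2'}$, and the reduction is defined on a single point. By Proposition \ref{prop:minor}, it is the correction function of a graph with one spanning tree and no loops or bridges. Such a graph has no edges, so the value is zero. Thus $d_{G_1'} + d_{G_2'}$ vanishes on a coset of $H$, and this coset is the graph of an isomorphism $d_{G_1'} \cong -d_{G_2'}$. By (B), $G_1'$ is 2-isomorphic to a planar dual of $G_2'$. A 2-isomorphism matches blocks with blocks, and the result follows from (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Every summand of a minimal correction function is minimal. By (B), the mutation class of an alternating knot determines those of its prime factors. So the map is well defined, by Theorem \ref{thm:core}.

Let $J_i$ be the core of $K_i$ for $i = 1,2$. Then $d_{\Sigma(J_1 \# J_2)}$ is a reduction of $d_{\Sigma(K_1 \# K_2)}$. Suppose a prime factor of $J_1$ is a mutant of the mirror image of a prime factor of $J_2$. Together they contribute a summand $d + (-d)$, which the diagonal subgroup reduces to zero. Remove such pairs until none is left. The remaining connected sum is $d$-minimal by Proposition~\ref{prop:sum}, so it is the core of $K_1 \# K_2$ by Lemma \ref{lem:unique}. Hence the map is a homomorphism. It is onto because $d$-minimal alternating knots are their own cores.

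A $d$-minimal knot has no cancelling pair of factors. So $K$ lies in the kernel exactly when its core is trivial. In that case $E_0$ is empty for some reducing subgroup, and Lemma \ref{lem:cube} shows that $F \subset \Z^Q$ and $C \subset \Z^P$ are cubiquitous. Conversely, suppose $C \subset \Z^k$ is cubiquitous; the case of $F$ is symmetric. Then $C$ has rank $k$, and every class in $\Char(\Z^k)/2C$ contains a corner of $\Z^k$. So $d_G$ vanishes on these classes. They form a coset of the subgroup $H = \Z^k/C \subset C^*/C$, which satisfies $H = H^\perp$. Thus the core is trivial.
\end{proof}

\section{Montesinos Knots}\label{sec:four}

The double cover of a Montesinos knot bounds a definite plumbing. To compare its lattice with that of a graph, we show that sharpness alone forces short vectors to look like cuts.

\begin{lemma}\label{lem:regular}
Let $(Z,L)$ be a sharp pair. If $v \in C$ has least norm in $v + 2C$, then every coordinate of $v$ is $0$ or $\pm1$.
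\end{lemma}

\begin{proof}
First let $u \in L$ be a nonzero vector whose support $T$ is minimal under inclusion. We claim its nonzero coordinates all have the same absolute value. Change signs so that $u$ is positive on $T$, and fix $i \in T$.

Let $w$ be any corner which equals $1$ on $T$. Let $z$ be obtained from $w$ by changing the $i$-th coordinate to $3$, so that $|z|^2 = n+8$. By sharpness, $z - 2c - 2f$ is a corner for some $c \in C$ and $f \in F$. Then
\[
|z-2c|^2 + |z-2f|^2 = 2n+8.
\]
Both terms are at least $n$ and congruent to $n$ modulo $8$. So $z - 2x$ is a corner for some $x \in \{c,f\}$. This means that
\[
x_i \in \{1,2\}, \qquad x_j \in \{0,w_j\} \text{ for } j \ne i.
\]
In particular $x \cdot u > 0$, so $x = c \in L$. Denote this vector by $x^w$.

The restrictions of the vectors $x^w$ to $E - T$ have $0$ in their convex hull. Otherwise some $y \in \R^{E-T}$ would satisfy $y \cdot x^w > 0$ for all $w$, and this fails when $w_jy_j \le 0$ for all $j \notin T$. So some convex combination of the $x^w$ is supported on $T$. By minimality of $T$, it is a multiple of $u$. Its $i$-th coordinate is at least $1$, and its other coordinates are at most $1$. Hence $u_j \le u_i$ for all $j \in T$. Since $i$ was arbitrary, the claim follows.

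Now suppose $v \in C$ has $|v_i| \ge 2$. Every vector of $L$ is a sum of vectors of minimal support whose nonzero coordinates agree with it in sign \cite{roc69}. By the claim, there is a vector $u \in C$ with $u_i \ne 0$ and $u_j \in \{0, \operatorname{sign}(v_j)\}$ for all $j$. Then $v \cdot u > |u|^2$, so $v - 2u$ is shorter than $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mont}]
Let $K$ be a Montesinos knot which precedes an alternating knot. We may assume $K$ is not a two-bridge knot. Up to mirroring, $K$ is built from $k$ half-twists and $m \ge 3$ rational tangles with fractions $-\beta_i/\alpha_i \in (-1,0)$, where $k > \sum \beta_i/\alpha_i$. If $k \ge m$, we can absorb one half-twist into each tangle. All the fractions are then positive, and the standard diagram is alternating. So it suffices to prove $k \ge m$.

With one of its orientations, $\Sigma(K)$ bounds a definite star-shaped plumbing with $m$ legs. Let $\Lambda$ be its lattice, taken positive definite. It has a basis of vertices, in which adjacent vertices pair to $-1$. The central vertex $v_0$ has $|v_0|^2 = k$, and all other vertices have square at least $2$. Let $v_1,\dots,v_m$ be the neighbors of $v_0$.

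The plumbing has at most one bad vertex, so $d_{\Sigma(K)}$ is the $d$-invariant of $\Lambda$, up to sign \cite[Corollary 1.5]{os03b}. By Theorem \ref{thm:main}, the $d$-invariant of $\Lambda$ is therefore the negative of that of the cut or flow lattice of a graph. Two lattices with opposite $d$-invariants glue to a Euclidean lattice, in which they are primitive and complementary, and in which each of their shortest characteristic covectors extends to a corner \cite[Section 2]{gre13}. In our terms, $\Lambda = Z \cap L$ for a sharp pair $(Z,L)$.

By Theorem \ref{thm:main}, $\Sigma(K)$ is also an L-space, so the plumbing graph is rational \cite{nem17}. Artin's criterion \cite{art66} then gives
\begin{equation}\label{eq:artin}
|y|^2 \ge 2 + \sum_v y_v (|v|^2 - 2)
\end{equation}
for every nonzero $y = \sum y_v v \in \Lambda$ with all $y_v \ge 0$. Taking $y = 2v_0 + v_1 + \dots + v_m$ yields $k \ge m-1 \ge 2$. So every term in the sum \eqref{eq:artin} is nonnegative.

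Replacing the coefficients of $y \in \Lambda$ by their absolute values preserves its class modulo $2\Lambda$ and does not increase its norm. Hence \eqref{eq:artin} shows that each of $v_0,\dots,v_m$ has least norm in its class modulo $2\Lambda$. Next let $1 \le i < j \le m$ and $y \equiv v_i + v_j \pmod{2\Lambda}$. Then \eqref{eq:artin} gives
\[
|y|^2 \ge |v_i|^2 + |v_j|^2 - 2, \quad \text{while} \quad |y|^2 \equiv |v_i|^2 + |v_j|^2 \pmod 4.
\]
So both $v_i + v_j$ and $v_i - v_j$ have least norm in their class.

By Lemma \ref{lem:regular}, the vectors $v_0$ and $v_i \pm v_j$ have coordinates $0$ and $\pm1$ in $Z$. It follows that $v_1,\dots,v_m$ have pairwise disjoint supports. Each of these supports meets that of $v_0$, since $v_0 \cdot v_i = -1$. Therefore $k = |v_0|^2 \ge m$.
\end{proof}

\end{document}
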